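# Counting edges with four queries at a time

Claude

*Autonomous unpublished manuscript*

## Abstract

Beame, Har-Peled, Natarajan Ramamoorthy, Rashtchian and Sinha proved that the number of edges of an $n$-vertex graph can be estimated within a factor $1\pm\varepsilon$, with high probability, using $O(\varepsilon^{-4}\log^{14}n)$ bipartite independent set queries. We give a one-page proof of a stronger theorem: $O(\varepsilon^{-2}\log^5 n)$ non-adaptive queries suffice. The algorithm repeats a single four-query experiment. The mean of the experiment is a telescoping sum, and a union bound controls its second moment. We also give a short proof of the same paper's second theorem, on ordinary independent set queries.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with a known set of $n\ge2$ vertices and an unknown number $m$ of edges. We consider two oracles.

- A **bipartite independent set (BIS) query** takes disjoint sets $A,B\subseteq V$. It reveals $Q(A,B)$, which is $1$ if some edge joins $A$ to $B$ and $0$ otherwise.
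- An **independent set (IS) query** takes $W\subseteq V$. It reveals whether $m(W)=0$, where $m(W)$ is the number of edges inside $W$.

An *$\varepsilon$-estimate* is a number $\widehat m$ with $|\widehat m-m|\le\varepsilon m$. Throughout, $0<\varepsilon<1$, $0<\delta\le 1/2$, and $\log=\log_2$. "With high probability" means with probability at least $1-n^{-c}$, for any desired constant $c$.

### Previous results

The main theorem of Beame et al. [3] says that polylogarithmically many BIS queries give an $\varepsilon$-estimate. The table lists their bound and its successors, all for success with high probability.

| Source | BIS queries | Non-adaptive |
|---|---|---|
| Beame et al. [3] | $O(\varepsilon^{-4}\log^{14}n)$ | no |
| Dell, Lapinskas, Meeks [9] | $O(\varepsilon^{-2}\log^{16}n)$ | no |
| Bhattacharya, Bishnu, Ghosh, Mishra [4], as quoted in [1] | $O(\varepsilon^{-2}\log^{11}n)$ | no |
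| Addanki, McGregor, Musco [1] | $O(\varepsilon^{-5}\log^{6}n\,(\log\log n)^6)$ | yes |
| **This paper** | $O(\varepsilon^{-2}\log^{5}n)$ | yes |

The 2026 paper [6] cites the bound of [1] as the best known. Dell and Lapinskas [8] gave a related algorithm that also needs a near-linear number of edge queries. Versions for hypergraphs that account for the sizes of the queries appear in [5, 10], with larger polylogarithmic factors.

The proof in [3] combines five components:

1. an exact counter for sparse graphs;
2. a sparsification lemma, proved with martingales;
3. a coarse estimator, analysed by grouping vertices by degree;
4. importance sampling of subproblems;
5. control of the error over $O(\log n)$ rounds.

The algorithms of [4, 9] keep this architecture. The proof in [1] takes another route. It estimates neighbourhood sizes, builds a degree sketch from these estimates, and recovers high-degree vertices at many sampling rates. It then repeatedly refines the output of the coarse estimator of [3].

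### What is new

**Theorem 1.** *There is an algorithm that makes $O(\varepsilon^{-2}\log^4 n\,\log(1/\delta))$ non-adaptive BIS queries and returns an $\varepsilon$-estimate with probability at least $1-\delta$.*

Taking $\delta=n^{-c}$ gives the main theorem of [3] and improves every earlier bound in the table.

The main contribution is the proof, which uses none of the components above. We give an explicit function of four query answers whose mean is within $1/4$ of $m$ and whose second moment is $O(m^2\log^4 n)$. The only outside facts used are the inequalities of Chebyshev and Hoeffding, for the usual median of means.

The second theorem of [3] gives an $\varepsilon$-estimate from
$$O\big(\varepsilon^{-4}\log^5 n+\min(\sqrt m,\,n^2/m)\,\varepsilon^{-2}\log^2 n\big)$$
IS queries. Both the accuracy and the query bound hold with high probability. Chen, Levi and Waingarten [7] improved the bound to $\min(\sqrt m,n/\sqrt m)\cdot\mathrm{poly}(\log n,1/\varepsilon)$ and proved a nearly matching lower bound. Dell, Lapinskas and Meeks [10] obtained $O(\varepsilon^{-2}\sqrt n\log^5 n\log(1/\delta))$ as a special case of a result on hypergraphs. To cover both theorems of [3], we also prove the following.

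**Theorem 2.** *There is an algorithm that, with probability at least $1-\delta$, returns an $\varepsilon$-estimate after*
$$O\Big(1+\varepsilon^{-2}\min(\sqrt m,\,n/\sqrt m)\,\log n\,\log\frac{\log n}{\delta}\Big)$$
*IS queries.*

Since $n/\sqrt m\le n^2/m$, taking $\delta=n^{-c}$ gives the IS theorem of [3]. The polynomial dependence on $m$ and $n$ in Theorem 2 is due to [7], and the method is close to that of [10]. Here we claim only a short proof with explicit logarithmic factors. The proof of Theorem 1 does not use Theorem 2.

### Sources of ideas

The random bipartition, and sampling its two sides at different geometric rates, come from [3]. Writing a quantity as a telescoping sum of mixed differences is the principle of multi-index Monte Carlo [12]. Comparing a sample with its two halves is the antithetic coupling of multilevel Monte Carlo; see [11], and [13] for a version with two indices. Evaluating one randomly chosen term of a telescoping sum follows [14].

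Our new observation is that, for BIS queries, the mixed difference vanishes unless two *independent* queries both find an edge.

## 2. The median of means

We use the following standard fact.

**Lemma 3.** *Let $X$ be a random variable with finite variance, and let $t>0$. Let $T\ge 4\operatorname{Var}(X)/t^2$ be a positive integer, and let $K\ge 8\ln(1/\delta)$ be an odd integer. Take $K$ batches of $T$ copies of $X$, all independent. With probability at least $1-\delta$, the median of the $K$ batch averages is within $t$ of $\mathbb E X$.*

*Proof.* By Chebyshev's inequality, each average is farther than $t$ from $\mathbb EX$ with probability at most $1/4$. The median is that far only if more than half of the averages are. By Hoeffding's inequality, this has probability at most $e^{-2K(1/4)^2}\le\delta$. ∎

## 3. BIS queries: proof of Theorem 1

Put $L=\lceil\log(16n^2)\rceil$.

Suppose the vertices are coloured red and blue. To form a *red sample of level $i$*, draw $2^i$ vertices from $V$, uniformly and with replacement, and keep the set of red vertices drawn. Blue samples are defined in the same way. For a fixed colouring:

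> The union of two independent samples of the same colour and of level $i$ is a sample of level $i+1$.

**The experiment.**

1. Colour each vertex red or blue by an independent fair coin.
2. Choose $i,j\in\{0,\dots,L-1\}$ uniformly and independently.
3. Using independent draws, form red samples $A_1,A_2$ of level $i$ and blue samples $B_1,B_2$ of level $j$.
4. Make four queries to obtain the $2\times2$ matrix $M$ with entries $M_{ab}=Q(A_a,B_b)$.
5. Output
$$X=\frac{L^2n^2}{2^{\,i+j+1}}\,\chi,\qquad\text{where}\qquad
\chi=\begin{cases}
+1&\text{if } M=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right),\\[3pt]
-1&\text{if } M=\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)\text{ or }\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),\\[3pt]
0&\text{otherwise.}
\end{cases}$$

The queries are legal because a red set and a blue set are disjoint.

**Proposition 4.** *The output satisfies $|\mathbb EX-m|\le 1/4$ and $\mathbb E[X^2]\le L^4m^2/2$.*

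*Proof.* **The mean.** For every $2\times2$ matrix $M$ of zeros and ones,
$$\chi=\#\{\text{ones}\}-\#\{\text{nonzero rows}\}-\#\{\text{nonzero columns}\}+\mathbf 1[M\ne0].\tag{1}$$
There are six cases to check.

| Ones in $M$ | Right side of (1) |
|---|---|
| none | $0-0+0=0$ |
| one | $1-2+1=0$ |
| two, in one row or one column | $2-3+1=0$ |
| two, on a diagonal | $2-4+1=-1$ |
| three | $3-4+1=0$ |
| four | $4-4+1=1$ |

For $i,j\ge0$, let $p(i,j)$ be the probability that an edge joins a red sample of level $i$ to a blue sample of level $j$. This probability is over both the colouring and the draws.

Row $a$ of $M$ is nonzero exactly when $Q(A_a,B_1\cup B_2)=1$. Column $b$ is nonzero exactly when $Q(A_1\cup A_2,B_b)=1$. The matrix is nonzero exactly when $Q(A_1\cup A_2,B_1\cup B_2)=1$. Each union is a sample of the next level, so (1) gives
$$\mathbb E[\chi\mid i,j]=4p(i,j)-2p(i,j+1)-2p(i+1,j)+p(i+1,j+1).$$

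Define $f(i,j)=2n^2\,2^{-i-j}\,p(i,j)$. Multiplying the last equation by $L^2n^2/2^{i+j+1}$ gives
$$\mathbb E[X\mid i,j]=L^2\big(f(i,j)-f(i,j+1)-f(i+1,j)+f(i+1,j+1)\big).$$
Average over the $L^2$ pairs $(i,j)$. The sum telescopes in both indices, leaving
$$\mathbb EX=f(0,0)-f(0,L)-f(L,0)+f(L,L).$$

Two uniformly drawn vertices are adjacent with probability $2m/n^2$. If they are adjacent, the first is red and the second is blue with probability $1/4$. Hence $p(0,0)=m/(2n^2)$, so $f(0,0)=m$. Each of the other three values of $f$ lies between $0$ and $2n^22^{-L}\le1/8$. Therefore $|\mathbb EX-m|\le1/4$.

**The second moment.** Condition on the colouring and on $i,j$. Consider one draw for $A_a$ and one draw for $B_b$. They are, respectively, the red end and the blue end of an edge with probability at most $m/n^2$. By a union bound over the $2^{i+j}$ pairs of draws, each entry of $M$ equals $1$ with probability at most
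$$q=2^{i+j}m/n^2.$$

If $\chi\ne0$, then $M_{11}=M_{22}=1$ or $M_{12}=M_{21}=1$. The two entries on a diagonal depend on disjoint collections of draws, so they are independent. Thus $\chi\neq0$ with probability at most $2q^2$. The conditional expectation of $X^2$ is therefore at most
$$\Big(\frac{L^2n^2}{2^{\,i+j+1}}\Big)^2\cdot 2q^2=\frac{L^4m^2}{2}.$$
This holds for every colouring and all $i,j$, so it holds unconditionally. ∎

*Proof of Theorem 1.* Let $T=\lceil32L^4/\varepsilon^2\rceil$, and let $K$ be the least odd integer that is at least $8\ln(1/\delta)$. Run $K$ batches of $T$ independent experiments, and let $Y$ be the median of the batch averages. Return an integer $\widehat m$ nearest to $Y$.

The algorithm makes $4KT=O(\varepsilon^{-2}\log^4n\log(1/\delta))$ queries. All of them can be chosen before any answer is seen.

If $m=0$, every experiment outputs $0$, so $\widehat m=0$. Otherwise apply Lemma 3 with $t=\varepsilon m/4$. By Proposition 4, with probability at least $1-\delta$,
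$$|Y-m|\le \frac{\varepsilon m}4+\frac14.$$
If $\varepsilon m<1$, this error is less than $1/2$, so $\widehat m=m$. If $\varepsilon m\ge1$, then $|\widehat m-m|\le \varepsilon m/4+3/4\le\varepsilon m$. ∎

**Remarks.** Beame et al. note two further properties of their algorithm. Both carry over.

1. *Subgraphs.* To estimate $m(U)$, intersect both sets in every query with $U$. To estimate the number of edges between disjoint sets $U$ and $U'$, apply Theorem 1 to the graph on $V$ formed by those edges. Its answer to a query $(A,B)$ is the OR of $Q(A\cap U,B\cap U')$ and $Q(A\cap U',B\cap U)$.
2. *Near-linear time.* We may stop drawing a sample once every vertex has appeared, since further draws cannot change it. By the coupon collector bound, an experiment then takes expected time $O(n\log n)$, apart from its four queries.

## 4. IS queries: proof of Theorem 2

We sample vertices at a rate that leaves about one edge in expectation, and count the surviving edges exactly. The exact counting bound is known [2, 3]. We include a short proof.

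**Lemma 5.** *There is an absolute constant $C$ such that, for any $W\subseteq V$, the number $m(W)$ can be computed with at most $C(1+m(W)\log n)$ IS queries.*

*Proof.* To *prune* a list of vertices, repeat the following step while the list is not independent: find its shortest non-independent prefix by binary search, and delete the last vertex of that prefix. Pruning with $d$ deletions costs $O(1+d\log n)$ queries.

When a vertex is deleted, its predecessors in the list form an independent set, so they are never deleted later. One of them is its neighbour. Hence pruning $W$ leaves an independent set $I$ in which every vertex of $W\setminus I$ has a neighbour.

For each $v\in W\setminus I$, prune the list consisting of $v$ followed by $I$. This deletes exactly the neighbours of $v$ in $I$. We thus learn the number $e$ of edges between $I$ and $W\setminus I$. Since $|W\setminus I|\le e$, the whole round costs $O(1+e\log n)$ queries.

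If $e=0$, then $W=I$ and $m(W)=0$. Otherwise recurse, using $m(W)=e+m(W\setminus I)$. Every round but the last has $e\ge1$, and the values of $e$ sum to $m(W)$. The bound follows. ∎

For a guess $g\in[1,n^2]$, put $h(g)=\min(\sqrt g,\,n/\sqrt g)$, and note that $h(g)\ge1$. Let $W$ contain each vertex independently with probability $g^{-1/2}$, and set $Z_g=g\cdot m(W)$.

**Lemma 6.** *We have $\mathbb EZ_g=m$ and $\operatorname{Var}Z_g\le3h(g)\max(m,g)^2$.*

*Proof.* Each edge lies inside $W$ with probability $1/g$, which gives the mean.

These events are independent for disjoint edges. Two distinct edges with a common endpoint both lie inside $W$ with probability $g^{-3/2}$. The number of ordered pairs of this kind is at most $\sum_v\deg(v)^2\le2m\min(m,n)$. Hence
$$\operatorname{Var}Z_g\le gm+2\sqrt g\,m\min(m,n).$$
Write $s=\max(m,g)$. Then $\min(m,n)\le(s/g)\min(g,n)=s\,h(g)/\sqrt g$. The variance is therefore at most $s^2+2s^2h(g)\le3h(g)s^2$. ∎

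*Proof of Theorem 2.* One query detects whether $m=0$, so assume $m\ge1$.

The guesses are the powers of two in $[1,n^2]$. For each guess $g$, let $Y_g$ be the median of $K$ batch averages, each of $T_g=\lceil192\,h(g)/\varepsilon^2\rceil$ independent copies of $Z_g$. By Lemmas 3 and 6 and a union bound over the guesses, we can choose $K=O(\log(\delta^{-1}\log n))$ so that, with probability at least $1-\delta$,
$$|Y_g-m|\le\frac\varepsilon4\max(m,g)\qquad\text{for every guess }g.\tag{2}$$

The algorithm tests the guesses in order of increasing $h(g)$. It returns the first $Y_g$ that lies in $[g/2,\,3g]$, or $0$ if there is none. Assume from now on that (2) holds.

*An accepted value is accurate.* Suppose $Y_g\ge g/2$. If $g>m$, then (2) gives $g/2\le m+g/4$, so $g\le4m$. In either case $\max(m,g)\le4m$, and (2) gives $|Y_g-m|\le\varepsilon m$.

*Some value is accepted.* Let $g^*$ be the guess with $g^*\le m<2g^*$. By (2),
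$$Y_{g^*}\in[3m/4,\,5m/4]\subseteq[g^*/2,\,3g^*].$$
So the algorithm stops at $g^*$ or earlier.

*The cost of one test.* A batch with average at most $3g$ has $\sum m(W)\le3T_g$. By Lemma 5, it can be evaluated with at most $CT_g(1+3\log n)$ queries. We abandon any batch that needs more queries than this, and record its average as $+\infty$. This changes only averages that already exceed $3g$. It therefore changes neither the outcome of the test nor the value of an accepted median. Testing $g$ thus costs $O(K\varepsilon^{-2}h(g)\log n)$ queries.

*The total cost.* Only guesses with $h(g)\le h(g^*)\le\sqrt2\,h(m)$ are tested. The values $h(g)$ form two geometric progressions, one for $g\le n$ and one for $g>n$. Their sum over the tested guesses is therefore $O(h(m))$. The total is $O(K\varepsilon^{-2}h(m)\log n)$ queries, as claimed. ∎
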